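\documentclass[]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\lang}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title{A Short Construction of Countable SFT Covers\\ for Lifts of Gap Width Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  In a gap width shift, the least distance between two nonzero symbols limits how many of them a configuration can have.
  For one-dimensional subshifts in which this limit is computable, T\"orm\"a determined exactly when the two-dimensional lift is a factor of a countable shift of finite type.
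  We give a short, self-contained proof of his theorem.
  It uses one geometric gadget, a cyclic unary clock, together with standard macro-tiles and the recursion theorem.
  A small change to the proof gives a countably covered lift for which no computable limit exists, which answers a question of T\"orm\"a.
\end{abstract}

\section{Introduction}

Erasing part of the information in the symbols of a shift of finite type (SFT) produces a sofic shift, and the SFT is then called its cover.
We are interested in covers that have only countably many configurations.
Our sofic shifts are lifts: each configuration repeats, on all of its rows, one point of a one-dimensional shift space $X$.

The lift has some cover exactly when $X$ is effectively closed \cite{DuRoSh12,AuSa13}.
For a countable cover, T\"orm\"a \cite{To20} found three necessary conditions, and showed that they suffice for subshifts of countable sofic shifts.
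In \cite{To26} he proved that they also suffice when the number of nonzero symbols in a point of $X$ is bounded by a computable function of their least distance.
We give a new proof of this result, stated below as Theorem~\ref{thm:main}.
(The same article has a separate theorem on sparse shifts without a periodic direction, which we do not treat.)

The proof in \cite{To26} is the only earlier one we know of.
It combines synchronized unary counters, counter machines running in cones, a tile set that lets simulated tiles probe the underlying columns, and an adaptation of Kari's deterministic Robinson tiles \cite{Ka92}.
Each pair of nonzero columns gets its own simulated machine and two grids that restart it.

We keep the outer plan of that proof.
Two nonzero columns force a finite grid, this grid forces a much larger one, and the larger one simulates a tile set that runs many checks in parallel.
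Three changes make the plan easier to carry out.
First, the checks never read the configuration itself.
A clock in each gap between nonzero columns turns the length of the gap into a period, and the checks read these periods.
Each check and the whole cover then become instances of a single simulation statement, Proposition~\ref{prop:control}.
Second, we compute only on the crossings of a grid, an idea used for countable SFTs by Jeandel and Vanier \cite{JeVa13}.
A degenerate grid has at most one crossing, so ordinary Turing machines can be used and limit configurations are easy to count.
Third, we obtain large grids by applying our basic simulation lemma to itself, so no aperiodic tile set has to be imported.
This is the fixed-point method of Durand, Romashchenko and Shen \cite{DuRoSh12}, to whom the ideas of varying the zoom factor and of ending the hierarchy when a machine halts are also due.

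\section{Preliminaries}

\subsection{Definitions}

Let $A$ be a finite alphabet with $0 \in A$.
A \emph{shift space} is a closed, translation-invariant subset of $A^{\Z^d}$, and it is an \emph{SFT} if it is defined by finitely many forbidden patterns, or \emph{local rules}.
A shift space is a \emph{countably covered sofic shift} if it is the image of a countable SFT under a symbol-by-symbol map.
Finite sets count as countable.
The components of a configuration over a product alphabet are its \emph{layers}.
By passing to overlapping blocks, a two-dimensional SFT can be effectively recoded as a set of Wang tiles, so that tilings correspond bijectively to configurations and each tile determines the symbol at its position.

For a shift space $X \subseteq A^\Z$, let $\lang(X)$ be the set of finite words occurring in its points.
We call $X$ \emph{effectively closed} if the complement of $\lang(X)$ is computably enumerable.
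The \emph{support} of $x \in A^\Z$ is $\{ i \mid x_i \neq 0 \}$.
The \emph{lift} of $x$ is given by $x^\dag_{(i,j)} = x_i$, and $X^\dag = \{ x^\dag \mid x \in X \}$.

We use Kleene's recursion theorem \cite[Section~6.1]{Si13} in the following form.
Let $P(e,t)$ be an algorithm that, for each fixed $e$, runs in time polynomial in $|t|$.
Then there is a polynomial-time Turing machine $M$ that accepts $t$ exactly when $P$ accepts $(\text{code of } M, t)$.
The time bound holds because the machine in the usual proof prints its own code and then runs $P$.

\subsection{Previous work}

\begin{definition}[\cite{To20}]
  The \emph{countable cover conditions} on a shift space $X \subseteq A^\Z$ are the following.
  \begin{enumerate}
  \item $X$ is effectively closed.
  \item Both tails of every point of $X$ are ultimately periodic.
  \item The set of triples $(u,v,w)$ of nonempty words with ${}^\infty u v w^\infty \in X$ is decidable.
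  \end{enumerate}
\end{definition}

These conditions were shown to be necessary in \cite{To20}.
We include that argument in the case we need.

\begin{lemma}
  \label{lem:necessary}
  Suppose that every point of the shift space $X \subseteq A^\Z$ has finite support and that $X^\dag$ is countably covered.
  Then $X$ satisfies the countable cover conditions.
\end{lemma}

\begin{proof}
  Present the cover by Wang tiles.
  By compactness, a word is outside $\lang(X)$ if and only if, for some large $N$, no valid tiling of $[-N,N]^2$ projects to a pattern with that word at the origin.
  This gives condition~1, and condition~2 is clear.

  For condition~3 we only need to decide whether $x = {}^\infty 0 v 0^\infty$ is in $X$.
  Nonmembership is semidecidable by condition~1.
  If $x \in X$, the preimages of $x^\dag$ form a nonempty countable compact set that is invariant under vertical translation.
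  A minimal subsystem of it has an isolated point, which returns to itself by minimality, and so is vertically periodic.
  This preimage has finitely many distinct columns, so some column repeats on each side of the support.
  Repeating the blocks between these equal columns gives a vertically periodic preimage that is ultimately periodic to the left and right.
  Such tilings can be enumerated and verified, so membership is semidecidable too.
\end{proof}

\section{Gap width shifts}

\subsection{Definition and main result}

\begin{definition}[\cite{To26}]
  For $f : \N \to \N$, the \emph{gap width shift} $G(f) \subseteq A^\Z$ consists of the points $x$ with the following property for every $n$: if two nonzero symbols of $x$ are at distance at most $n$, then $x$ has at most $f(n)$ nonzero symbols.
\end{definition}

\begin{theorem}[{\cite[Theorem~6]{To26}}]
  \label{thm:main}
  If $f : \N \to \N$ is computable, the following are equivalent for a shift space $X \subseteq G(f)$:
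  \begin{enumerate}
  \item $X^\dag$ is a countably covered sofic shift;
  \item $X$ satisfies the countable cover conditions.
  \end{enumerate}
\end{theorem}

All points of $G(f)$ have finite support, so Lemma~\ref{lem:necessary} proves that the first statement implies the second.
The converse is proved in Section~\ref{sec:proof}.

\subsection{Testing membership}

We use the conditions only through the following consequence.

\begin{lemma}
  \label{lem:radius}
  Let $X \subseteq G(f)$ satisfy the countable cover conditions, with $f$ arbitrary.
  Then $\lang(X)$ is decidable, and there is a computable $R : \N \to \N \setminus \{0\}$ with this property: if the support of $x \in A^\Z$ lies in an interval $[i,i+m]$ and all words of length $R(m)$ in $x$ belong to $\lang(X)$, then $x \in X$.
\end{lemma}

\begin{proof}
  Condition~3 lets us enumerate the points ${}^\infty 0 v 0^\infty$ of $X$, hence $\lang(X)$, and condition~1 lets us enumerate its complement.
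  Given $m$, list the words $v \in A^{m+1}$ with ${}^\infty 0 v 0^\infty \notin X$.
  Each of these points contains a word outside $\lang(X)$, which we find by searching.
  Let $R(m)$ exceed the lengths of the words found.
\end{proof}

\section{Construction toolbox}

A \emph{comb of period $g$} is a coset of $g\Z$ in $\Z$ if $1 \leq g < \infty$, and a subset of $\Z$ with at most one element if $g = \infty$.

\begin{example}[Clocks]
  Suppose that a vertically constant layer marks a set of columns, called \emph{walls}.
  Cutting $\Z$ just to the left of each wall splits it into finite or infinite intervals, called \emph{gaps}.
  A \emph{clock} is a layer that gives each gap, on each row, a \emph{dial} and a \emph{mode}.
  The dial is a nonincreasing binary word that fills the gap and has a $1$ on the wall, if the gap has a wall.
  The mode is written on every position of the gap, and says how the dial arises from the one on the row below:
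  \begin{itemize}
  \item \emph{Rest}: the dial is unchanged.
  \item \emph{Step}: the dial is shifted one position to the right, and the wall keeps its $1$.
    If the gap has a last position, the symbol pushed out must be $0$.
  \item \emph{Ring}: the old dial must consist of $1$s, and the new one is $0$ except on the wall.
  \end{itemize}
  These are local rules.
  A gap \emph{ticks} when it steps or rings.
  In a finite gap, the last $1$ of the dial is the \emph{hand}.
\end{example}

\begin{lemma}
  \label{lem:clock}
  Consider a gap of length $g \leq \infty$.
  \begin{enumerate}
  \item Suppose that it ticks on a set of rows unbounded in both directions, and number these rows consecutively by $\Z$.
    Then the rings form a comb of period $g$.
    Every such comb is possible if $g < \infty$, and the empty one is possible if $g = \infty$.
  \item Given the modes, there are countably many choices for the sequence of dials, and at most one if the gap ever rings.
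  \end{enumerate}
\end{lemma}

\begin{proof}
  In a finite gap, each tick advances the hand cyclically by one position, and it is a ring exactly when the hand returns to the wall.
  In an infinite gap, all dials after a ring have finitely many $1$s, so there is no second ring.
  An infinite gap avoids ringing with the constant dial $1$ if it has a wall, and the constant dial $0$ otherwise.
  For the second claim, each mode acts injectively on dials.
  Hence the dial on one row, for which there are countably many choices, determines all the others.
  On a ringing row there is only one choice.
\end{proof}

The familiar grid shift is a special case of a clock.

\begin{example}[Grids]
  A \emph{grid} consists of a set of columns and a set of rows, called its \emph{lines}, and a clock.
  The walls of the clock are the columns of the grid, and every gap rings on the rows of the grid and steps on all other rows.
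  By Lemma~\ref{lem:clock}, the rows form a comb whose period equals the length of every gap.
  So the rows and the columns form combs of the same period, the \emph{mesh}.
  Any two combs of equal finite period give exactly one grid, and a grid of infinite mesh has at most two gaps.
  Thus grids form a countable SFT.

  A grid without lines is \emph{empty}.
  The lines cut the plane into \emph{cells}, each including its left and bottom sides.
  For a finite mesh the cells are squares, and the hands trace their diagonals.
\end{example}

Fix finite alphabets $\Sigma$ and $B$.
From now on, a \emph{tile} is a Wang tile whose four colors are binary words, together with a \emph{label} in $B$ and a \emph{text} in $\Sigma^*$.
Let $T$ be a set of tiles and $z \in \Sigma^\Z$.
A \emph{$T$-tiling over $z$} of a grid of finite mesh assigns a tile of $T$ to each cell, so that adjacent colors match and the text of each tile occurs in $z$ starting at the leftmost column of its cell.
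A layer over $B$ \emph{displays} the tiling if it fills each cell with the label of its tile.

Our Turing machines are deterministic and have one one-sided tape, on which they receive the components of a tile on parallel tracks.
Let $T(M,N)$ be the finite set of tiles whose components are shorter than $N$ and which $M$ accepts in fewer than $N$ steps.

\begin{lemma}[Simulating tiles]
  \label{lem:sim}
  From a machine $M$ one can compute an SFT $Z_M$ with the following properties.
  Its layers include an \emph{input} $z^\dag$ with $z \in \Sigma^\Z$, a \emph{fine grid}, a \emph{coarse grid} whose lines are among the fine ones, and a \emph{label layer} over $B$ that is constant on each coarse cell.
  \begin{enumerate}
  \item If the fine mesh is $N < \infty$, then the coarse mesh is $N^2$.
    For any $z$ and any such pair of grids, the configurations of $Z_M$ correspond bijectively to the $T(M,N)$-tilings of the coarse grid over $z$, and the label layer displays the tiling.
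  \item Every $z$ occurs in countably many configurations of infinite fine mesh, and in one of them both grids are empty.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Add a clock whose walls are the fine columns, in which every gap ticks exactly on the fine rows and rings exactly on the coarse rows.
  Suppose that the fine mesh $N$ is finite.
  By Lemma~\ref{lem:clock}, such a clock exists exactly when the coarse mesh is $N^2$, and it is then unique.

  Call the crossings of the fine grid \emph{nodes}.
  They form a copy of $\Z^2$, on which we can implement any set of Wang tiles: put a tile on each node, and let each segment of a fine line between two nodes carry one color, which must match at both ends.
  Positions off the lines carry nothing.
  A node sees whether it is on a coarse line or on the diagonal of a coarse cell.
  Through the segment to its right, it also receives the symbol of $z$ under the hand of the new clock.
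  This hand is reset on coarse rows and advances by one position on every other fine row.
  Hence in a coarse cell with leftmost column $i$, the leftmost nodes receive $z_i, z_{i+1}, \ldots, z_{i+N-1}$, from bottom to top.

  On the $N \times N$ nodes of each coarse cell we now draw a standard macro-tile.
  The leftmost column holds a tile, each component being followed by at least one blank.
  The text must agree with the received symbols of $z$, and the label with the label layer.
  Successive columns hold the successive configurations of $M$ on this tile.
  An accepting configuration repeats, and the last column must be accepting.
  The four colors are copied along the rows of nodes, and the north and south colors are reflected at the diagonal onto the columns.
  Each color thus reaches its side of the cell, where it is compared with that of the neighbor.
  This drawing exists exactly for the tiles of $T(M,N)$ whose text fits, and it is determined by the tile and $z$.
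  This proves the first claim.

  A fine grid of infinite mesh has at most one row and one column.
  Given $z$ and the grids, there are then finitely many choices for the node, the colors on the lines and the labels, and countably many for the clock.
  If both grids are empty, constant labels and a resting clock satisfy all rules.
\end{proof}

The next lemma is a variant of \cite[Lemma~20]{To26}, with a different proof.

\begin{lemma}[Large grids]
  \label{lem:large}
  For every computable $h : \N \to \N$ there is a countable SFT with two grid layers, the \emph{control grid} and the \emph{large grid}, such that:
  \begin{enumerate}
  \item every column of the large grid is a column of the control grid, and if the control mesh is finite, so is the large mesh;
  \item every control grid of finite mesh $n$ occurs with a large grid of mesh at least $h(n)$, and in some configuration both grids are empty.
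  \end{enumerate}
\end{lemma}

\begin{proof}
  We build a tower of tile sets, each simulating the next, that ends once $h(n)$ has been computed.
  Let $\Sigma = \{0,1,\#\}$ and $B = \{0,1\}$, and fix a program for $h$.
  For $10 \leq n \leq j$, call $(n,j)$ \emph{final} if the program halts on $n$ within $\log_2 j$ steps and $h(n) \leq j$.
  For each $n$, this holds for all large $j$.
  Put $u_{n,n} = \#$, and $u_{n,j} = \mathrm{bin}(n) \# \mathrm{bin}(j) \#$ for $j > n$.
  None of these words is a proper prefix of another, and $|u_{n,j+1}| \leq j$.

  Given a machine $M$, we define finite tile sets $S_{n,j}$.
  All tiles of $S_{n,j}$ have the text $u_{n,j}$, and all their colors record $(n,j)$.
  \begin{itemize}
  \item If $(n,j)$ is final, $S_{n,j}$ has two tiles, labeled $0$ and $1$, which must form alternating columns.
  \item Otherwise, $S_{n,j}$ is $Z_M$ recoded as Wang tiles, labeled by its label layer, and equipped with two coordinates modulo $j$, written in binary.
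    We keep only the tiles consistent with two requirements: the fine lines are exactly those with coordinate $0$, and from each fine column to the next, the input spells $u_{n,j+1}$ padded with $\#$s.
  \end{itemize}
  For fixed $M$, the tiles of $S_{n,j}$ have size $O(\log j)$, and membership in $\bigcup_{n,j} S_{n,j}$ can be tested in polynomial time.
  By the recursion theorem, we can choose $M$ to accept exactly this union, in polynomial time.
  Hence there is $n_0 \geq 10$ such that
  \begin{equation}
    \label{eq:fit}
    S_{n,j} \cup S_{n,j+1} \subseteq T(M,j) \qquad \text{whenever } n_0 \leq n \leq j.
  \end{equation}

  We claim that $S_{n,j}$, with its texts ignored, has countably many tilings, and that in each of them the labels form alternating vertical stripes of some common finite width $w$.
  Moreover, if $n \geq n_0$, then some tiling has $jw \geq h(n)$.
  This is clear for final pairs, and we use downward induction on $j$.
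  If $(n,j)$ is not final, a tiling of $S_{n,j}$ is a configuration of $Z_M$ of fine mesh $j$, whose input admits only the text $u_{n,j+1}$.
  By Lemma~\ref{lem:sim}, it amounts to a choice of the two grids and of a tiling by $S_{n,j+1} \cap T(M,j)$, whose stripes are widened by the factor $j^2$.
  Together with \eqref{eq:fit} and $j^3 \geq j+1$, this proves the claim.

  Now take $Z_M$ with the input constantly $\#$, and let its fine grid be the control grid.
  Add a large grid, and require that a position lies on one of its columns exactly when its label differs from that of its left neighbor.
  These are columns of the control grid.
  If the control mesh is finite, the simulated tiles have the text $\#$, so they come from a single set $S_{n,n}$.
  By the claim, there are countably many such configurations and their large mesh is finite.
  If the control mesh is $n \geq n_0$, then by \eqref{eq:fit} we can simulate $S_{n,n}$ and obtain a large mesh $n^2 w \geq h(n)$.
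  Infinite control mesh is covered by the second part of Lemma~\ref{lem:sim}.

  Finally, for each $n < n_0$ we add, over a disjoint alphabet, the translates of one pair of aligned grids of meshes $n$ and $n(h(n)+1)$.
  Finitely many doubly periodic orbits form an SFT, so the result is still a countable SFT.
\end{proof}

Together, the two lemmas remove the time bound from the simulation.

\begin{proposition}[Controlled simulation]
  \label{prop:control}
  Let $(T_n)_{n \geq 1}$ be a computable sequence of finite tile sets, such that every grid of finite mesh has countably many $T_n$-tilings over each $z \in \Sigma^\Z$.
  Then there is an SFT whose layers include an input $z^\dag$, a control grid, a coarse grid and a label layer, with the following properties.
  \begin{enumerate}
  \item Every $z$ occurs in countably many configurations, and in one of them both grids are empty.
  \item The coarse mesh is finite if and only if the control mesh $n$ is.
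    In that case the label layer displays a $T_n$-tiling of the coarse grid over $z$.
  \item For every control grid of finite mesh $n$ there is a coarse grid of finite mesh such that each of its $T_n$-tilings, over any $z$, is displayed in a configuration with these grids and this input.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Add to the input a binary track that marks the columns of the control grid.
  Replace each tile of $T_n$, say with text $u$, by copies whose texts are all the words of length $|u|+n+1$ over $\Sigma \times \{0,1\}$ whose two tracks begin with $u$ and $1 0^{n-1} 1$.
  Call the resulting set $T'_n$.
  Let $M$ accept exactly $\bigcup_n T'_n$.
  By running $M$ on $T'_n$, we compute a number $h(n)$ with $T'_n \subseteq T(M,h(n))$.

  Superimpose $Z_M$ and the SFT of Lemma~\ref{lem:large} for $h$, identifying the fine grid with the large grid.
  The coarse mesh is then finite exactly when the control mesh $n$ is.
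  In that case every coarse cell starts on a control column.
  So only tiles of $T'_n$ fit, and $T'_n$-tilings correspond bijectively to $T_n$-tilings.
  All of them are available when the large mesh is at least $h(n)$.
  The three properties now follow from Lemmas~\ref{lem:sim} and~\ref{lem:large}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Let $f$ be computable, let $X \subseteq G(f)$ satisfy the countable cover conditions, and take $R$ from Lemma~\ref{lem:radius}.
The \emph{gaps of $x \in A^\Z$} are those obtained by using its support as the set of walls.
We encode their lengths as periods, and then build three objects.
\begin{itemize}
\item The SFT $C$ checks a code up to a length set by its control grid (Section~\ref{sec:checker}).
\item The SFT $U_k$ runs one copy of $C$ for each of $k-1$ gaps (Section~\ref{sec:Uk}).
\item The cover $Z$ simulates some $U_k$, and compares the code with the actual gaps by means of a clock (Section~\ref{sec:Z}).
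\end{itemize}

\subsection{Codes}

For $k \geq 2$, a \emph{$k$-code} is a bi-infinite sequence $\rho$ over $\{\#\} \cup (A \times \{0,1\})$ of the following form.
The $\#$s form a comb of period $k$.
For $1 \leq j < k$, the entries that come $j$ positions after a $\#$ form a sequence called \emph{track $j$}.
On this track the $A$-component is a constant $a_j$, and the bits $1$ form a comb of some period $g_j \leq \infty$.
There are countably many $k$-codes.
For $r \geq 1$, put
\[
  w_r(\rho) = a_1 0^{\min(g_1 - 1, r)} \, a_2 0^{\min(g_2 - 1, r)} \cdots a_{k-1} 0^{\min(g_{k-1} - 1, r)} .
\]
We call $\rho$ \emph{$r$-good} if all words of length $r$ in $w_r(\rho)$ belong to $\lang(X)$.

Let $x \in A^\Z$ have nonempty support.
We say that $\rho$ \emph{describes} $x$ if the gaps of $x$, from left to right, can be assigned consecutive tracks so that the gap with track $j$ has length $g_j$ and its wall, if any, carries the symbol $a_j$.
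For example, with a dot standing for the bit $1$, the $5$-code
\[
  \cdots \; \# \, 0 \, \dot a \, \dot b \, c \;\; \# \, 0 \, \dot a \, b \, c \;\; \# \, 0 \, \dot a \, \dot b \, c \;\; \# \, 0 \, \dot a \, b \, c \; \cdots
\]
describes ${}^\infty 0 a b 0 c 0^\infty$, whose gaps have lengths $\infty, 1, 2, \infty$.

If $\rho$ describes $x$, then $w_r(\rho)$ contains the word obtained from $x$ by shortening every maximal run of more than $r$ zeros to length $r$.
This word has the same subwords of length $r$ as $x$.

\subsection{The checker $C$}
\label{sec:checker}

If $k \leq m$, then $w_r(\rho)$ can be computed from any subword of length $2mr$ of a $k$-code $\rho$.
Indeed, the subword contains two $\#$s, which reveal $k$ and the numbering of the tracks, and it contains at least $2r$ consecutive entries of each track.
Among those of track $j$, either the first $r$ bits are $0$, or one of them is a $1$ that is followed by $\min(g_j-1,r)$ bits $0$.
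So $\min(g_j-1,r)$ is the length of the longest visible run of bits $0$, capped at $r$.

Hence there is an always halting algorithm that takes $m$ and a word $u$ of length $2mR(m)$ and, whenever $u$ occurs in a $k$-code $\rho$ with $k \leq m$, accepts exactly if $\rho$ is $R(m)$-good.
Let $T_m$ have one tile for each accepted $u$, with text $u$ and trivial colors and label.
A grid has at most one $T_m$-tiling over any input, so Proposition~\ref{prop:control} applies.
Call the resulting SFT $C$.

Every input occurs in countably many configurations of $C$, including one with an empty control grid.
A $k$-code occurs with a given control grid of finite mesh $m \geq k$ if and only if it is $R(m)$-good.

\subsection{The SFTs $U_k$}
\label{sec:Uk}

Take $k-1$ copies of $C$ with the two axes exchanged, and let them share one input $\rho$, which now assigns a symbol to each row.
Require that the $\#$s of $\rho$ form a comb of period $k$, that its $A$-components have period $k$, and that the rows of the $j$th control grid are exactly the rows of track $j$ with bit $1$.
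These are local rules of range $k$.
They force $\rho$ to be a $k$-code and the $j$th control mesh to be $k g_j$.

Add a vertically constant layer holding a nondecreasing sequence $p \in \{1, \ldots, k-1\}^\Z$.
Finally, add a layer of labels.
The label of a position in column $i$ consists of the symbol of $\rho$ on its row and a \emph{flag}, which is $1$ exactly when the row belongs to track $p_i$.

The resulting SFT $U_k$ is countable and can be computed from $k$, and its label alphabet does not depend on $k$.
The properties of $C$ give the following.
\begin{itemize}
\item[(U1)] In every configuration of $U_k$, the code is $R(kg_j)$-good for each finite $g_j$.
\item[(U2)] A $k$-code that is $r$-good for all $r$, and whose combs of infinite period are empty, occurs in $U_k$ together with any $p$.
\end{itemize}

\subsection{The SFT $Z$}
\label{sec:Z}

Let $k(n) = 2 + \max_{d \leq 2n} f(d)$.
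Recode $U_{k(n)}$ as a set of labeled tiles with empty texts, and apply Proposition~\ref{prop:control} to this sequence, with a one-letter input alphabet.
Call the resulting SFT $Y$.
When its control mesh is finite, the coarse rows correspond to the entries of a code $\rho$, and each entry is displayed along the whole of its row.

The SFT $Z$ consists of $Y$, a layer $x^\dag$ with $x \in A^\Z$, and a clock on the gaps of $x$, subject to five rules.
\begin{enumerate}
\item \label{r:short}
  All words of length $R(0)$ in $x$ belong to $\lang(X)$.
\item \label{r:control}
  Every interval containing two nonzero columns of $x^\dag$ contains at least two columns of the control grid.
\item \label{r:flag}
  Gaps tick only on coarse rows.
  A gap containing the bottom left corner of a coarse cell ticks on that row if and only if the flag of the cell is $1$.
\item \label{r:next}
  Of two adjacent gaps, the right one ticks on a coarse row if and only if the left one ticks on the previous coarse row, whenever the latter row exists.
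\item \label{r:ring}
  If a gap ticks on a row, the code symbol displayed there is a pair $(a,e)$.
  The gap rings if and only if $e = 1$, and its wall, if any, carries the symbol $a$.
\end{enumerate}
Two of the rules need auxiliary layers to become local.
For rule~\ref{r:control}, a vertically constant counter, capped at $2$, counts the control columns from the latest nonzero column up to the current one, inclusive.
Each nonzero column checks that the count has reached $2$ and restarts it.
To the left of the support, the counter may be constantly $2$.
For rule~\ref{r:next}, each wall carries one bit from each coarse row to the next.

\subsection{The SFT $Z$ projects onto $X^\dag$}

Take a configuration of $Z$; we show that $x \in X$.
If $x$ has at most one nonzero symbol, this follows from rule~\ref{r:short} and Lemma~\ref{lem:radius}.
Otherwise the control mesh is finite by rule~\ref{r:control}, so $Y$ displays the labels of a configuration of some $U_k$, with code $\rho$.

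By rule~\ref{r:flag}, a gap containing a coarse column ticks exactly on the rows of one track.
By rule~\ref{r:next}, passing to the next gap on the right moves the ticks up by one coarse row, and passing to the left moves them down.
By rule~\ref{r:ring}, no gap ticks on a $\#$.
Hence $x$ has fewer than $k$ gaps, and they tick on consecutive tracks.
Rule~\ref{r:ring} and Lemma~\ref{lem:clock} now show that $\rho$ describes $x$.

Let $g$ be the length of the longest finite gap of $x$.
The support of $x$ lies in an interval $[i,i+kg]$.
By (U1), $\rho$ is $R(kg)$-good, so all words of length $R(kg)$ in $x$ belong to $\lang(X)$.
Lemma~\ref{lem:radius} gives $x \in X$.

Conversely, let $x \in X$, so that rule~\ref{r:short} holds.
If $x$ has at most one nonzero symbol, we take empty grids in $Y$ and let the clock rest.
Otherwise, let $d$ be the least distance between two nonzero symbols, and put $n = \lceil d/2 \rceil$ and $k = k(n)$.
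Any control grid of mesh $n$ satisfies rule~\ref{r:control}, since $d+1 \geq 2n$.
Fix one, and take the coarse grid provided by Proposition~\ref{prop:control}.

The point $x$ has at most $f(d)+1 \leq k-1$ gaps, which we number $1, 2, \ldots$ from the left.
Choose a $k$-code $\rho$ that describes $x$ by assigning track $j$ to gap $j$.
On track $1$ and on the unused tracks take $a_j = 0$ and $g_j = \infty$, and let all combs of infinite period be empty.
For every $r$, the words of length $r$ in $w_r(\rho)$ occur in $x$, so $\rho$ is $r$-good.
Let $p_i$ be the number of the gap that contains the $i$th coarse column.
By (U2), $\rho$ and $p$ occur together in $U_k$, and $Y$ can display the resulting labels on the chosen grids.
Let gap $j$ tick on the rows of track $j$ and ring on those with bit $1$, as Lemma~\ref{lem:clock} permits.
Then rules~\ref{r:flag}--\ref{r:ring} hold, so $x^\dag$ occurs in $Z$.

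\subsection{The SFT $Z$ is countable}

The SFT $Y$ is countable.
We have just seen that $x \in X$, so there are countably many choices for $x$, each with finitely many gaps.
Fix $x$ and the configuration of $Y$.
The counter of rule~\ref{r:control} is nondecreasing on each gap, which leaves countably many choices.
If the coarse mesh is finite, rules~\ref{r:flag}--\ref{r:ring} determine the modes and the bits on the walls.
If it is infinite, there is at most one coarse row, so the modes and bits can be chosen in finitely many ways.
By Lemma~\ref{lem:clock}, there are then countably many choices for the dials.
Thus $Z$ is a countable cover of $X^\dag$, and Theorem~\ref{thm:main} is proved. \qed

\subsection{A modification}

The function $f$ served only to choose a large enough $k$.
This lets us answer \cite[Question~22]{To26}, which asks about the following shift space $X \subseteq \{0,1\}^\Z$.
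Up to translation, its points are the zero point, the points ${}^\infty 0 (1 0^s)^t 1 0^\infty$ with $s \geq 2$ and $0 \leq t \leq s$, and the points ${}^\infty 0 1 0^s (1 0^t)^t 1 0^\infty$ with $t > s \geq 2$, where $t$ is the halting time of the $s$th Turing machine on empty input.
By \cite[Example~11]{To26}, $X$ satisfies the countable cover conditions and lies in a gap width shift, but not in $G(f)$ for any computable $f$.

\begin{proposition}
  The lift of this shift space $X$ is a countably covered sofic shift.
\end{proposition}

\begin{proof}
  A point with at most two $1$s is in $X$ exactly when it avoids $11$ and $101$.
  Let rule~\ref{r:short} forbid these two words, which occur nowhere in $X$.
  Impose rule~\ref{r:control} only on intervals containing \emph{three} nonzero columns, using a second counter that starts from the last but one nonzero column.
  Put $k(n) = 2n+2$.

  Points with at most two $1$s are now handled by rule~\ref{r:short} and empty grids, and three $1$s force a finite control mesh.
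  If $x \in X$ has at least three $1$s, let $d$ be the least diameter of a set of three of them.
  In the two families, $d$ equals $2s+2$ and $s+t+2$, while the number of $1$s is $t+1$ and $t+2$, respectively.
  So $x$ has at most $d+1 \leq k(\lceil d/2 \rceil) - 1$ gaps.
  The rest of the proof is unchanged.
\end{proof}

\section{Open problems}

Both versions of our construction need a bounded number of nonzero symbols whose distances give a computable bound on the total number.
The general question of \cite{To26} therefore remains open.

\begin{question}[{\cite[Question~21]{To26}}]
  Does Theorem~\ref{thm:main} hold for every function $f$, computable or not?
\end{question}

\begin{thebibliography}{9}

\bibitem{AuSa13}
N.~Aubrun and M.~Sablik.
Simulation of effective subshifts by two-dimensional subshifts of finite type.
\emph{Acta Applicandae Mathematicae}, 126:35--63, 2013.

\bibitem{DuRoSh12}
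B.~Durand, A.~Romashchenko and A.~Shen.
Fixed-point tile sets and their applications.
\emph{Journal of Computer and System Sciences}, 78(3):731--764, 2012.

\bibitem{JeVa13}
E.~Jeandel and P.~Vanier.
Turing degrees of multidimensional SFTs.
\emph{Theoretical Computer Science}, 505:81--92, 2013.

\bibitem{Ka92}
J.~Kari.
The nilpotency problem of one-dimensional cellular automata.
\emph{SIAM Journal on Computing}, 21(3):571--586, 1992.

\bibitem{Si13}
M.~Sipser.
\emph{Introduction to the Theory of Computation}.
Third edition, Cengage Learning, 2013.

\bibitem{To20}
I.~T\"orm\"a.
Countable sofic shifts with a periodic direction.
\emph{Theory of Computing Systems}, 64(6):1042--1066, 2020.

\bibitem{To26}
I.~T\"orm\"a.
On countable SFT covers of sparse multidimensional shift spaces.
\emph{Theoretical Computer Science}, 1066:115755, 2026.
Statement numbers refer to arXiv:2409.14967.

\end{thebibliography}

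\end{document}
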